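\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Riemannian Manifolds with Convex Boundary\\ and No Simple Closed Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\geq 15$ we construct a smooth Riemannian metric on
$S^4\times D^k$ which has strictly convex boundary and in which every closed
geodesic crosses itself. Thus the minimax method, which finds a closed
geodesic in every compact non-contractible manifold with convex boundary,
cannot be refined to find an embedded one. We also show that the geodesic
flow of any reversible Finsler metric on a closed manifold $M$ is exactly the
trapped set of a Riemannian metric with strictly convex boundary on the
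product of $M$ with a disc. We do not settle the existence of simple closed
geodesics in Riemannian manifolds without boundary.
\end{abstract}

\section{Introduction}

Adams, Hass and Scott begin \cite{AHS} by asking which Riemannian manifolds
contain a simple closed geodesic. The natural setting for this question is a
compact, non-contractible manifold whose boundary is convex or empty. Curve
shortening stays inside such a manifold, so the argument of Birkhoff and
Lusternik--Fet \cite{LF} always yields a closed geodesic; compare \cite{Th}.
If the fundamental group is nontrivial, a shortest essential loop is simple.
In dimension two this leaves only the sphere, where the theorem of Lusternik
and Schnirelmann \cite{LS,Gr} gives three simple closed geodesics, even for
reversible Finsler metrics \cite{DMMS}. The difficulty is therefore confined
to simply connected manifolds of dimension at least three.

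The results obtained since \cite{AHS} suggest that simple closed geodesics
are plentiful in these dimensions. Kuhlmann \cite{Ku} found infinitely many
in every orientable cusped hyperbolic 3-manifold. Luo and Markovi\'c
\cite{LM} and Han and Yang \cite{HY} showed that almost all closed geodesics
are simple in closed, and in finite volume, hyperbolic manifolds. Rademacher
\cite{Ra} showed that for a generic metric on a closed manifold all prime
closed geodesics are simple. Wang \cite{Wa} has recently proved that every
closed simply connected manifold has infinitely many closed geodesics. The
thrice-punctured sphere has no simple closed geodesic, but only because its
simple loops escape out of the cusps.

We will show that simple closed geodesics can be absent even when nothing
escapes. For each $k\geq 15$ there is a smooth Riemannian metric on
$S^4\times D^k$, with strictly convex boundary, which has closed geodesics
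but no simple one. It extends to a complete metric on $S^4\times\R^k$ with a
convex end and the same closed geodesics. Our examples have nonempty
boundary, and the question for closed Riemannian manifolds remains open. What
they show is that a positive answer cannot come from any argument which, like
the classical ones, applies equally in the presence of a convex boundary.

A related question is how much of Finsler geometry can be seen inside
Riemannian geometry. Tao \cite{Tao} and Cardona, Miranda, Peralta-Salas and
Presas \cite{CMPP} embed large classes of flows as invariant submanifolds of
mechanical, Reeb and Euler flows. For a problem about all closed geodesics we
need more, since the ambient flow must have no other closed orbits. We prove
that every reversible Finsler geodesic flow on a closed manifold is the
\emph{entire} trapped set of a Riemannian manifold with strictly convex
boundary.

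All objects are smooth. We describe a Finsler metric on $M$ by its dual norm.
Thus a \emph{Finsler metric} is a positive function $H(x,p)$ on
$T^*M\setminus 0$ which is even and homogeneous of degree one in $p$, and for
which $H^2$ has positive definite Hessian in $p$. An \emph{orbit} of $H$ is
an orbit of its Hamiltonian flow in $\{H=1\}$. The geodesics are the
projections of the orbits. We write $\iota(x,p)=(x,-p)$, so that $\iota$
takes each orbit to its \emph{reverse}. We will twice use the theorem of
Schwarz \cite{Sc} that a smooth function invariant under a linear action of a
compact group is a smooth function of generators of the invariant
polynomials. This includes smooth dependence on parameters.

The method is as follows. Conjugating the geodesic flow of $S^4$, we rotate
half of a great circle through the angle $\pi$ about one great 2-sphere, and
then another half about a second one. This gives a Finsler metric with an
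open set of self-intersecting geodesics. A small perturbation makes every
geodesic drift into that open set. Conjugating and perturbing a periodic flow
in this way is an idea of Anosov and Katok \cite{AK,Ka}. We then write the
Finsler norm as the maximum of a family of Euclidean norms, and take the
parameters of the family as new coordinates. A geodesic of the resulting
Riemannian manifold either balances on the maximizing parameter, and follows
a Finsler geodesic, or falls out through the boundary. The two strands at a
crossing will normally have different maximizing parameters, so a last step
is needed to keep them together.

\section{Self-intersecting geodesics in $S^4$}

In this section we construct the Finsler metric. Write the points of
$S^4\subset\R^5$ as $(z_1,z_2,s)$ with $z_j\in\R^2$, and identify vectors
with covectors by the round metric $|p|$. The torus $\T=SO(2)\times SO(2)$
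acts by rotating $z_1$ and $z_2$. Put $\Gamma_j=\{z_j=0\}$ and
$\Sigma=\{s=0\}$. Let $R_j$ be the rotation $z_j\mapsto -z_j$, let $A$ be the
antipodal map, and let $\rho$ be the reflection $s\mapsto -s$. We use the
same letters for the induced maps of covectors. Note that
\begin{equation}\label{refl}
R_1R_2A=\rho .
\end{equation}

Call a symplectomorphism of $T^*S^4\setminus 0$ \emph{admissible} if it is
homogeneous and commutes with $\iota$. The flow of a function which is odd
and homogeneous of degree one in $p$ is admissible. We call a Finsler metric
\emph{Zoll} if it has the form $|p|\circ\Psi$ with $\Psi$ admissible. Its flow
is then conjugate to the round one. So its orbits form a closed connected
symplectic manifold $G$, on which $\iota$ acts as a free anti-symplectic
involution. Functions on $G$ or on $\{H=1\}$ are regarded as functions of
degree zero on $T^*S^4\setminus 0$. An orbit of a $\T$-invariant Zoll metric
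is \emph{free} if no nontrivial element of $\T$ takes it to itself or to its
reverse.

\begin{lem}\label{hinge}
Let $H$ be a $\T$-invariant Zoll metric with a free orbit $c$. Suppose that
$c$ passes over $\Gamma_j$, not tangentially, at two points $y_0$ and $y_1$,
and that $H=|p|$ over neighborhoods of their base points. Let $I$ be the arc
of $c$ from $y_0$ to $y_1$, and mark finitely many points of $c$ other than
$y_0,y_1$. Then for each neighborhood $O$ of $\Gamma_j$ there is an
admissible $\T$-equivariant map $\Psi$ such that:
\begin{enumerate}
\item $H\circ\Psi$ is a Finsler metric, equal to $H$ over the complement of
$O$.
\item $\Psi=R_j$ near the marked points in $I$, and $\Psi$ is the identity
near the other marked points.
\end{enumerate}
\end{lem}

{\bf Proof:} We obtain $R_j$ as a product of small rotations, each switched
on and off much closer to $\Gamma_j$ than the one before.

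Write $z=z_j$, and let $J$ be the angular momentum in the $z$-plane. Its
Hamiltonian flow is rotation of $z$. It is constant on the orbits of $H$ and
vanishes on $c$. Let $\sigma$ be the derivative of $|z|^2/2$ along the flow
of $H$. It vanishes at $y_0$ and $y_1$, and has positive derivative along the
flow there. Since $c$ is free, $\T c$ is disjoint from its reverse in $G$,
and $\T y_i$ projects injectively to $G$. So $\T c$ has a $\T$-invariant
neighborhood $\mathcal U$ in $G$, with closure disjoint from its reverse,
over which $\{\sigma=0\}$ contains a cross-section through $\T y_0$ and
another through $\T y_1$. Let $\tau_i$ be the signed time elapsed since the
$i$-th cross-section, defined near it. It is a smooth positive multiple of
$\sigma$. Near $\T y_i$ the metric is round, so
$J^2+|p|^2\sigma^2=|z|^2|p_z|^2$, where the $z$-component $p_z$ of $p$ is
nonzero. After shrinking $\mathcal U$, we therefore have
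\begin{equation}\label{near}
|z|\leq C(|J|/H+|\tau_i|)
\end{equation}
near the cross-sections.

Choose a $\T$-invariant function $b$ on $G$, supported in $\mathcal U$ and
equal to $1$ near $\T c$. Choose $\chi$ supported in $[-1,1]$ and equal to
$1$ near $0$. Choose $\alpha$ equal to $0$ on $(-\infty,-2]$ and to $1$ on
$[-1,\infty)$. For small $\beta>0$ define $a_\beta$ over $\mathcal U$ to be
$\alpha(\tau_0/\beta)$ near the first cross-section and
$\alpha(-\tau_1/\beta)$ near the second. Let it be $1$ on the rest of the arc
from the first to the second, and $0$ on the rest of the orbit. Over
$\mathcal U$ put
\[
f_\beta=J\,\chi\bigl(J/(\beta H)\bigr)\,b\,a_\beta .
\]
Extend $f_\beta$ over $\iota\,\mathcal U$ so that it is odd, and by zero
elsewhere. Its flow $\phi_\beta^t$ is admissible and $\T$-equivariant, and
preserves the support of $f_\beta$. The \emph{slots} of $f_\beta$ are the
parts of its support where $-2\beta\leq\tau_0\leq-\beta/2$ or
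$\beta/2\leq\tau_1\leq 2\beta$, together with their images under $\iota$.

We claim that there is $\delta_0>0$, independent of $\beta$, such that for
$0<\delta\leq\delta_0$ the function $H\circ\phi_\beta^\delta$ is a Finsler
metric which equals $H$ outside the slots. To see this, cover the base points
of $\T y_i$ by finitely many charts $(z,\xi)$, where $\xi$ is a rotation
invariant coordinate along $\Gamma_j$. Let $(q_z,q_\xi)$ be the conjugate
momenta, and substitute $z=\beta\hat z$. By (\ref{near}), $\hat z$ is bounded
on the part of the support where $|\tau_i|\leq 4\beta$. Since $J$ and
$\sigma$ vanish when $z=0$, the functions $J/\beta$ and $\tau_i/\beta$ are
smooth in $(\hat z,\xi,q,\beta)$ up to and including $\beta=0$. Hence
$f_\beta=\beta F(\hat z,\xi,q,\beta)$ with $F$ smooth, and Hamilton's
equations for $f_\beta$ are
\[
\hat z'=\partial_{q_z}F,\qquad q_z'=-\partial_{\hat z}F,\qquad
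\xi'=\beta\,\partial_{q_\xi}F,\qquad q_\xi'=-\beta\,\partial_\xi F .
\]
In these coordinates $\phi_\beta^\delta$ is therefore $O(\delta)$-close to
the identity in $C^2$, uniformly in $\beta$, on $1/2\leq H\leq 2$. The
function $H$ is also smooth in these coordinates up to $\beta=0$, and the
momenta were not rescaled. So on the slots $H\circ\phi_\beta^\delta-H$ is
$O(\delta)$ together with its first two derivatives in $p$. This gives the
required convexity. Next, every factor of $f_\beta$ except $a_\beta$ is
constant on the orbits of $H$. So $\phi_\beta^t$ preserves $H$ except where
$a_\beta$ varies. As $\tau_i/\beta$ changes by only $O(\delta)$, a point
outside the slots does not reach this region in time $\delta$. This proves
the claim.

Fix $\delta=\pi/n\leq\delta_0$, with $n$ an integer. Let $\beta_1$ be small,
put $\beta_{i+1}=\beta_i/10$, and set
\[
\Psi=\phi_{\beta_1}^\delta\circ\cdots\circ\phi_{\beta_n}^\delta .
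\]
The support of $f_{\beta_i}$ misses the slots of all the earlier functions.
By induction, $H\circ\Psi$ equals $H\circ\phi_{\beta_i}^\delta$ on the slots
of $f_{\beta_i}$ and equals $H$ elsewhere. So it is a Finsler metric. By
(\ref{near}) all the slots lie over $O$ if $\beta_1$ is small. On a
$\T$-invariant neighborhood of a marked point in $I$, every $f_{\beta_i}$
equals $J$, so there $\Psi$ is rotation by $n\delta=\pi$. Near the other
marked points every $f_{\beta_i}$ vanishes. This completes the proof of
Lemma~\ref{hinge}.

\medskip

We could apply this to the round metric. For use in Section 4, we first make
the metric slightly non-Riemannian along $\Sigma$. Where $|s|<1$, let
$\nu=\nabla s/|\nabla s|$ and $m=\langle p,\nu\rangle^2/|p|^2$. Put
\[
f=\theta(s)\,s\,\langle p,\nu\rangle\,m,
\]
where $\theta$ is even, equal to $1$ near $0$, and supported in $|s|<1/2$.
Let $\Phi$ be the time $-\kappa$ map of $f$, for a small $\kappa>0$, and put
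$H_0=|p|\circ\Phi$. The map $\Phi$ is admissible and commutes with $A$ and
with the group $O(4)$ acting on $(z_1,z_2)$. It preserves each fiber over
$\Sigma$. Thus $H_0$ is a $\T$-invariant Zoll metric, it is round where
$|s|\geq 1/2$, and its time $\pi$ map is $A$.

By invariance and Schwarz's theorem, $H_0^2=|p|^2h(s,m)$ near $\Sigma$, with
$h$ smooth in $s$, $m$ and $\kappa$. Over $\Sigma$ the derivative of $f$ along
the round flow is $|p|m^2$, so $h(0,m)=1+2\kappa m^2+O(\kappa^2)$. Hence for
$0\leq m\leq 1$ and $s$ near $0$,
\begin{equation}\label{h}
h=1+O(\kappa),\qquad h_m=O(\kappa),\qquad h_{mm}\geq\kappa .
\end{equation}
From now on $\kappa$ is a fixed small number.

\begin{lem}\label{trap}
There are a Zoll metric $H_2$, a point $o\in\Sigma$ and a covector $w_0$ at
$o$ with the following properties. Over a neighborhood of $o$ we have
$H_2=H_0$. The orbit through $w_0$ crosses $\Sigma$ transversally, and
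$\rho w_0\neq w_0$. Near $w_0$, the time $\pi$ map of $H_2$ equals $\rho$.
\end{lem}

{\bf Proof:} Write $z_1=(x_1,x_2)$ and $z_2=(x_3,x_4)$, and consider the
great circle
\[
x_2=x_4=0,\qquad x_1+x_3+s=0 .
\]
It meets $\Gamma_1$, $\Gamma_2$ and $\Sigma$ in three different antipodal
pairs, and is tangent to none of them. The first two pairs have
$|s|=1/\sqrt2$. An element of $\T$ which preserves the circle fixes the point
where $z_1=0$ and $s>0$, so it acts trivially on $z_2$. In the same way it
acts trivially on $z_1$. So the circle gives a free orbit of the round
metric, and its image $c$ under $\Phi^{-1}$ is a free orbit of $H_0$.

Let $w_0$ be a point of $c$ over a point $o\in\Sigma$. As $\kappa$ is small,
$c$ crosses $\Sigma$ transversally at $w_0$ and $\rho w_0\neq w_0$. The
passages of $c$ over $\Gamma_1$, and likewise those over $\Gamma_2$, are a
time $\pi$ apart. So each pair separates $w_0$ from $Aw_0$.

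Apply Lemma~\ref{hinge} with $j=1$ and with $I$ the arc containing $Aw_0$.
Mark $w_0$, $Aw_0$ and the two points over $\Gamma_2$, and take $O$ small and
$\T$-invariant. We get a Zoll metric $H_1=H_0\circ\Psi_1$ whose flow is
conjugate to that of $H_0$ by $\Psi_1$. Near $w_0$ its time $\pi$ map is
$R_1A$. The orbit $\Psi_1^{-1}c$ is free. It passes over $\Gamma_2$, not
tangentially, at two points near which $H_1$ is round, and these separate
$w_0$ from $R_1Aw_0$. Apply Lemma~\ref{hinge} again with $j=2$. We get a Zoll
metric $H_2$ whose time $\pi$ map near $w_0$ is $R_2R_1A$. By (\ref{refl})
this is $\rho$.

\medskip

Since $\rho$ fixes $\Sigma$ pointwise, every geodesic of $H_2$ near the one
through $w_0$ crosses itself on $\Sigma$. The next lemma will let us steer
all the other geodesics into this family.

\begin{lem}\label{funnel}
Let $G$ be a closed connected symplectic manifold with a free anti-symplectic
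involution $\iota$, and let $\Omega\subset G$ be nonempty, open and
$\iota$-invariant. Then there is an $\iota$-invariant function $K$ on $G$ all
of whose Hamiltonian orbits meet $\Omega$.
\end{lem}

{\bf Proof:} Functions with $f\circ\iota=-f$ generate symplectomorphisms
which commute with $\iota$. We call these \emph{moves}. A Hamiltonian isotopy
supported in a set disjoint from its image under $\iota$ extends to a move.
So a move can slide a point along any path, with support near the path and
its image under $\iota$. It is enough to find an invariant function $K_0$, a
set $S$ which meets all its orbits, and a move which takes $S$ into $\Omega$.

Let $K_0$ be the pullback of a Morse function on $G/\iota$. After a move, its
critical points lie in $\Omega$. Let $N\subset\Omega$ be a compact invariant
neighborhood of them. Each regular point of $K_0$ lies in a flow box with
Darboux coordinates $(t,v)$, where $v=(K_0,w)$, the coordinate $t$ is
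conjugate to $K_0$, and the flow is $\partial_t$. A \emph{plate} is a set
$\{t_0\}\times Q$ in such a box, with $Q$ a closed cube. Cover the complement
of the interior of $N$ by finitely many boxes. Choose each to be disjoint
from its image under $\iota$, and to be either contained in $\Omega$ or
disjoint from $N$. This gives finitely many plates which, together with $N$,
meet every orbit.

As in \cite{BW}, we can make the plates disjoint and the family
$\iota$-invariant. Treat the boxes in turn. The plates chosen so far meet
each flow segment of the next box in a finite set. So we can cut the next
plate into small cubes and slide these along the flow, to distinct levels at
which they miss the earlier plates. Add these cubes and their images under
$\iota$ to the family.

Let $S_0$ be the union of $N$ and the plates from boxes contained in
$\Omega$. It is a compact subset of $\Omega$. Denote the other plates by
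$D_i$ and $\iota D_i$. They are disjoint from $S_0$. Slide the center of each
$D_i$ along a path until it has just entered $\Omega$. This gives a move
$\Theta$ which fixes $S_0$ and takes all the centers into $\Omega$. Then
$\Theta^{-1}\Omega$ contains a neighborhood of each center.

Now cut $D_i$ into very small cubes, and slide them to distinct levels very
near that of $D_i$. Together with their images under $\iota$ and with $S_0$,
these cubes form a set $S$ which still meets every orbit. A translation of
$v$ is generated by a linear function of $(t,w)$, and it preserves $t$.
Cutting off such a function near the level of one cube, we can translate that
cube to the center of its level without disturbing the other cubes or $S_0$.
Doing this for every cube gives a move which takes $S$ into
$\Theta^{-1}\Omega$. Its composition with $\Theta$ takes $S$ into $\Omega$.

\begin{prop}\label{finsler}
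Let $O$ be a small enough ball about $o$, and let $O_0\subset O$ be any
neighborhood of $o$. There is a Finsler metric $H$ on $S^4$, equal to $H_0$
over $O$, such that every orbit of $H$ contains a covector $w$ over
$\Sigma\cap O_0$ and also the covector $\rho w\neq w$.
\end{prop}

{\bf Proof:} Take $O$ so small that $H_2=H_0$ over $O$, and that no orbit of
$H_2$ stays over the closure $\overline O$ for time $\pi$. Let $D$ be a small
open neighborhood of $w_0$ in the set of $H_2$-unit covectors over
$\Sigma\cap O_0$. It is a local cross-section of the flow, and we may assume
that the image of $\overline D$ in $G$ is disjoint from its reverse. Let $Z$
be the union of the orbit segments of length $\pi$ which start in
$\overline D$, their reverses, and the unit covectors over $\overline O$. No
orbit of $H_2$ is contained in the compact set $Z$. So there is an even
function $\lambda\geq 0$ on $\{H_2=1\}$ which vanishes near $Z$ and has
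positive mean on each orbit. Dividing by the mean, we make this mean $1$.

Let $D'$ be a neighborhood of $w_0$ with compact closure in $D$, and let
$\Omega$ be the image of $D'\cup\iota D'$ in $G$. Take $K$ from
Lemma~\ref{funnel}. By compactness, every orbit of $K$ meets $\Omega$ within
a uniformly bounded time. For small $\epsilon>0$, the function
\[
H=H_2\,(1+\epsilon\lambda K)
\]
is a Finsler metric equal to $H_2$ near $Z$. The mean of $\lambda K$ along
the periodic flow of $H_2$ is $K$. The averaging theorem \cite{Mo} therefore
says that the projections to $G$ of the orbits of $H$, with time rescaled by
$\epsilon$, approach the orbits of $K$ as $\epsilon\to0$, uniformly on
bounded intervals. So for small $\epsilon$, every orbit of $H$ has a point
whose projection is very close to $\Omega$. For the next time $3\pi$ it stays
close to the orbit of $H_2$ through that point, and hence it crosses $D$ or
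$\iota D$.

If it crosses $D$ at $w$, it then follows the flow of $H_2$ in $Z$ for time
$\pi$, and arrives at $\rho w$ by Lemma~\ref{trap}. If it crosses $\iota D$,
we apply this to the reverse orbit.

\section{Finsler flows as trapped sets}

In this section $M$ is any closed submanifold of $\R^N$, with the induced
norm $|p|$, and $H$ is any Finsler metric on $M$. Let $V$ be a Euclidean
space containing the symmetric $N\times N$ matrices. For a nonzero covector
$p$ put $P(p)=p\otimes p/|p|^2\in V$. This embeds each projectivized fiber in
$V$.

A \emph{convex presentation} of $H$ consists of linear maps $L_x:V\to V$ and
functions $U_x:V\to\R$, smooth in $x\in M$, such that the Hessians of the
$U_x$ have a positive lower bound and the following hold.
\begin{enumerate}
\item[(a)] $H(x,p)^2=|p|^2\,U_x(L_xP(p))$.
\item[(b)] For all nonzero $p,q$ at $x$, the affine function tangent to $U_x$
at $L_xP(q)$ is positive at $L_xP(p)$.
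\item[(c)] Every function on $T^*M\setminus0$ which is odd and homogeneous of
degree one has the form $\langle e(x,L_xP(p)),p\rangle$, for some smooth map
$e:M\times V\to\R^N$.
\end{enumerate}
Condition (c) is local in $x$. For fixed $L_x$, the conditions on $U_x$ are
preserved by patching with a partition of unity on $M$.

\begin{lem}\label{present}
Every Finsler metric has a convex presentation in which each $L_x$ is the
identity.
\end{lem}

{\bf Proof:} If $\varphi$ is odd and homogeneous of degree one, then
$\varphi(x,p)p/|p|^2$ is a function on the projectivized cotangent bundle.
This is embedded in $M\times V$, and extending the function gives (c).

For a covector $q$ with $H(q)=1$, let $v_q$ be the linear function
$\partial_pH(q)$ on the fiber, and let $\pi_qp=p-v_q(p)q$. Since $H^2$ is
even and its Hessian in $p$ is bounded below, there is $c>0$ with
\[
H(p)^2\geq v_q(p)^2+2c|\pi_qp|^2 .
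\]
The positive definite form $v_q(p)^2+c|\pi_qp|^2$ can be written as
$|p|^2\ell_q(P(p))$, with $\ell_q$ a linear function on $V$ depending
smoothly on $\pm q$. We have $|p|^2|P(p)-P(q)|^2\leq2|\pi_qp|^2$. So with
$c'=c/4$,
\begin{equation}\label{touch}
\ell_q(P(p))+c'|P(p)-P(q)|^2\leq H(p)^2/|p|^2-c'|P(p)-P(q)|^2,
\end{equation}
with equality when $p$ is a multiple of $q$. Define
\[
u_x(w)=\max_q\ \bigl(\ell_q(w)+c'|w-P(q)|^2\bigr).
\]
Then $u_x(w)-c'|w|^2$ is convex in $w$. By (\ref{touch}), at $w=P(q)$ the
maximum is attained only at $\pm q$, and it is nondegenerate. So $u$ is
smooth in $(x,w)$ near the image of $P$. It satisfies (a), and its tangent
function at $P(q)$ is $\ell_q$, which gives (b).

It remains to smooth $u$ elsewhere. Mollify it in $(x,w)$, using charts and a
partition of unity on $M$. This gives smooth functions $u^\epsilon$ with
$u^\epsilon-c'|w|^2$ convex in $w$, which converge to $u$ in $C^2$ on compact
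subsets of the region where $u$ is smooth. Let $\theta$ be compactly
supported in that region and equal to $1$ near the image of $P$. For small
$\epsilon$, the function $U=\theta u+(1-\theta)u^\epsilon$ has Hessian at
least $c'$ in $w$, and satisfies (a) and (b).

\begin{thm}\label{realize}
Let $H$ be a Finsler metric on a closed manifold $M$. Take any convex
presentation of $H$, and put $Y(x,p)=\nabla U_x(L_xP(p))$. Then there are a
closed ball $D\subset V$ and a Riemannian metric on $W=M\times D$, with
strictly convex boundary, having the following property. The unit speed
geodesics which stay in $W$ for all time are exactly the curves
\[
t\mapsto\bigl(x(t),\,Y(x(t),p(t))\bigr),
\]
where $(x(t),p(t))$ is an orbit of $H$. The momentum of such a geodesic is
$(p(t),0)$.
\end{thm}

{\bf Proof:} We first construct a family of Euclidean norms whose maximum is
$H$. Let $\psi_x$ be the Legendre transform of $U_x$. It is smooth on all of
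$V$, its Hessian is positive definite, and $\nabla\psi_x$ is the inverse of
$\nabla U_x$. For $y\in V$ put
\[
Q^0_{x,y}(p)=|p|^2\bigl(\langle y,L_xP(p)\rangle-\psi_x(y)\bigr).
\]
This is a quadratic form in $p$, and it is concave in $y$. By (a), its
maximum over $y$ is $H^2$, attained at $y=Y(x,p)$. Writing $Y=Y(x,p)$, we
have
\[
\langle y-Y,\partial_yQ^0(p)\rangle
=-|p|^2\langle y-Y,\nabla\psi_x(y)-\nabla\psi_x(Y)\rangle
\leq-c|y-Y|^2|p|^2
\]
on compact sets. Condition (b) says that $Q^0_{x,y}$ is positive definite
when $y=Y(x,q)$ for some $q$. By concavity it is positive definite for all
$y$ in the convex hull $C_x$ of these points.

Next we make the forms positive everywhere. Choose a smooth proper function
$r(x,y)$, convex in $y$, which is negative on each $C_x$ and such that $Q^0$
is positive definite on $\{r\leq1\}$. For $x$ near a given point one can use
a smoothing of a large multiple of the distance to a convex hull, minus
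$1/2$. These local choices can be patched by a partition of unity. Let
$\widetilde Q$ be a family of positive definite forms on $M\times V$ which
equals $Q^0$ on $\{r\leq1\}$. Let $D=\{|y|\leq R\}$, where $R$ is so large
that $r(x,y)>\max(1,r(x,0))$ whenever $|y|=R$. Take $\chi$ equal to $0$ on
$(-\infty,0]$ and with $\chi'>0$ on $(0,\infty)$, and set
\[
Q=e^{-\mu\chi(r)}\widetilde Q .
\]
Then $Q=Q^0$ near each $C_x$. By convexity,
$\langle y-Y,\partial_yr\rangle\geq r(x,y)-r(x,Y)$, and this has a positive
lower bound where $r\geq0$. Similarly $\langle y,\partial_yr\rangle>0$ on
$\partial W$. So the exponential factor can only decrease the radial
derivatives below, and for large $\mu$ it dominates them where $r\geq1$. We
fix such a $\mu$. Then for some $c>0$,
\begin{eqnarray}
\langle y-Y,\partial_yQ(p)\rangle&\leq&-c|y-Y|^2|p|^2\quad\mbox{on }W,
\label{in}\\
\langle y,\partial_yQ(p)\rangle&\leq&-c|p|^2\quad\mbox{on }\partial W.
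\label{out}
\end{eqnarray}

Let $Y'(x,p)$ be the derivative of $Y$ along the Hamiltonian flow of
$H^2/2$. It is odd and homogeneous of degree one in $p$. Apply (c) to its
components, and use the identity $L_xP(p)=\nabla\psi_x(Y)$. This gives a
smooth family of linear maps $B_{x,y}:T_x^*M\to V$ with
\[
B_{x,Y(x,p)}\,p=Y'(x,p).
\]
Let $\eta$ be the momentum conjugate to $y$. We define the metric on $W$ by
its Hamiltonian
\[
E={\textstyle\frac12}Q_{x,y}(p)+\langle\eta,B_{x,y}\,p\rangle
+{\textstyle\frac12}\Lambda|\eta|^2 .
\]
For large $\Lambda$ this is a positive definite quadratic form in
$(p,\eta)$. In a finite atlas on $M$, the geodesic equations are
\[
\begin{array}{ll}
\dot x=\frac12\partial_pQ+B^*\eta,\qquad &
\dot p=-\frac12\partial_xQ-\langle\eta,(\partial_xB)p\rangle,\\[4pt]
\dot y=Bp+\Lambda\eta, &
\dot\eta=-\frac12\partial_yQ-\langle\eta,(\partial_yB)p\rangle .
\end{array}
\]
In what follows, all constants are independent of $\Lambda$.

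At $y=Y(x,p)$ we have $Q=H^2$ and $\partial_yQ=0$. So $Q$ and $H^2$ have the
same first derivatives in $x$ and $p$ there. It follows that the set
$\{y=Y(x,p),\ \eta=0\}$ is invariant, and that on it $E=H^2/2$ and $(x,p)$
follows the flow of $H^2/2$. Hence the curves in the statement are unit speed
geodesics, with the stated momenta.

Now consider any unit speed geodesic which stays in $W$ for all time. As
$\dot p=O(|p|)$, either $p$ vanishes identically or it never vanishes. In the
first case $\eta$ is constant and nonzero, and $y$ leaves $D$. So $p\neq0$,
and we may put $\zeta=y-Y(x,p)$. The velocities $\dot x$ and $\dot p$ differ
from those given by $H^2/2$ by $O(|\zeta||p|+|\eta|)$ and by
$O(|\zeta||p|^2+|\eta||p|)$ respectively. Also $\partial_xY=O(1)$,
$\partial_pY=O(1/|p|)$ and $Bp=Y'+O(|\zeta||p|)$. Therefore
\[
\dot\zeta=\Lambda\eta+O(|\zeta||p|+|\eta|),\qquad
\dot\eta=-{\textstyle\frac12}\partial_yQ+O(|\eta||p|).
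\]
By (\ref{in}), for large $\Lambda$,
\[
\frac{d}{dt}\langle\zeta,\eta\rangle
\geq(\Lambda-C)|\eta|^2-C|\zeta||p||\eta|+\frac c2|\zeta|^2|p|^2
\geq|\eta|^2+\frac c4|\zeta|^2|p|^2 .
\]
The function $\langle\zeta,\eta\rangle$ is bounded, so $|\eta|^2$ is
integrable over $\R$. Thus $\langle\zeta,\eta\rangle$ tends to zero along
some sequences $t\to+\infty$ and $t\to-\infty$. Being monotone, it vanishes
identically. The inequality now gives $\eta=0$ and $\zeta=0$, so the geodesic
is one of those in the statement.

Finally we check the boundary. We have
$\ddot y=\Lambda\dot\eta+O(|p|^2+\Lambda|\eta||p|)$. So by (\ref{out}), any
geodesic at a point of $\partial W$ satisfies
\[
\frac{d^2}{dt^2}\frac{|y|^2}{2}=|\dot y|^2+\langle y,\ddot y\rangle
\geq\Lambda^2|\eta|^2-C\Lambda|\eta||p|
+\Bigl(\frac{c\Lambda}{2}-C\Bigr)|p|^2 .
\]
For large $\Lambda$ this is positive definite in $(p,\eta)$. So $\partial W$
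is strictly convex. This completes the proof of Theorem~\ref{realize}.

\section{The Main Result}

We can now prove the theorem announced in the introduction.

\begin{thm}\label{main}
For every $k\geq15$ there is a smooth Riemannian metric on
$W=S^4\times D^k$ with the following properties.
\begin{enumerate}
\item The boundary of $W$ is strictly convex.
\item $W$ contains closed geodesics.
\item Every geodesic which stays in $W$ for all time crosses itself. In
particular, $W$ contains no simple closed geodesic.
\end{enumerate}
\end{thm}

{\bf Proof:} Let $V$ be the orthogonal sum of the symmetric $5\times5$
matrices and $\R^{k-15}$. Take concentric balls $O_0\subset O_1\subset O$
about $o$, of different radii. Choose $O$ so small that (\ref{h}) holds on it
and Proposition~\ref{finsler} applies, and let $H$ be the metric given by
that proposition. With the presentation of Lemma~\ref{present}, the covectors
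$w$ and $\rho w$ would have different values of $Y$, and the crossings of $H$
would come apart in $W$. We therefore construct a presentation in which $L_x$
does not distinguish $w$ from $\rho w$ over $\Sigma\cap O_0$.

For $x\in O$, let $\rho_x$ be the reflection of $\R^5$ in the hyperplane
orthogonal to $\nu(x)$. For $x\in\Sigma$ this is $\rho$. Let $\Pi_x$ be the
orthogonal projection of $V$ which sends a matrix $X$ to
$(X+\rho_xX\rho_x)/2$ and fixes $\R^{k-15}$. Choose $t:S^4\to[0,1]$ equal to
$0$ on $O_0$ and to $1$ outside $O_1$. Put
\[
L_x=\Pi_x+t(x)(I-\Pi_x),
\]
which we interpret as the identity outside $O_1$.

We first verify (c). Where $L_x$ is the identity, this was done in
Lemma~\ref{present}. Over $O$, use an orthonormal frame ending in $\nu$ to
write $p=(p',p_4)$ with $p'\in\R^3$. Let $\varphi$ be an odd function on the
unit covectors. Extend it to a smooth odd function on the whole fiber, and
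split it into parts which are odd and even in $p_4$. The first part is even
in $p'$ and is divisible by $p_4$. The second part $\varphi_+$ is odd in
$p'$, so
\[
\varphi_+=\sum_{i\leq3}p_i\int_0^1(\partial_i\varphi_+)(up',p_4)\,du .
\]
Thus $\varphi=\sum_{i\leq 4}e_ip_i$, where each $e_i$ is even in $p'$ and in
$p_4$ separately. By Schwarz's theorem, the $e_i$ are smooth functions of
$x$, $p'\otimes p'$ and $p_4^2$. On unit covectors these are the entries of
$\Pi_xP(p)=\Pi_xL_xP(p)$. This proves (c).

Next we construct $U_x$. Over $O$ we have $H^2=|p|^2h(s,m)$. Extend $h$ from
$0\leq m\leq1$ to all real $m$, keeping $h_{mm}\geq\kappa/2$. For $X\in V$
let $m(X)=\langle X,\nu\otimes\nu\rangle$, and for $x\in O$ put
\[
U_x(X)=h(s,m(X))+\frac\kappa8\Bigl(|X|^2-1+2(1-t^2)\,m(X)\bigl(1-m(X)\bigr)\Bigr).
\]
The Hessian of $U_x$ is
\[
\Bigl(h_{mm}-\frac\kappa2(1-t^2)\Bigr)dm^2+\frac\kappa4|dX|^2
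\ \geq\ \frac\kappa4|dX|^2 .
\]
For $X=L_xP(p)$ we have $m(X)=m$. Also $|(I-\Pi_x)P(p)|^2=2m(1-m)$, so
$|X|^2=1-2(1-t^2)m(1-m)$. Hence $U_x(X)=h(s,m)$, which is (a). By (\ref{h}),
at these points $U_x=1+O(\kappa)$ and $\nabla U_x=O(\kappa)$. They all lie in
the unit ball and $\kappa$ is small, so (b) holds. On $O\setminus O_1$, where
$L_x$ is the identity, we patch this $U_x$ to the function given by
Lemma~\ref{present}. The result is a convex presentation of $H$.

Give $W$ the metric of Theorem~\ref{realize}. Its boundary is strictly
convex. By the theorem of Lusternik and Fet, whose proof applies to Finsler
metrics, $H$ has a closed orbit. This gives a closed geodesic of $W$.

Now let $\gamma$ be any unit speed geodesic which stays in $W$ for all time.
By Theorem~\ref{realize} it comes from an orbit of $H$. By
Proposition~\ref{finsler}, this orbit contains two distinct covectors $w$ and
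$\rho w$ at a point $x\in\Sigma\cap O_0$. There $L_x=\Pi_x$ and
$\rho_x=\rho$, so
\[
L_xP(\rho w)=L_xP(w),\qquad\mbox{and hence}\qquad Y(x,\rho w)=Y(x,w).
\]
So $\gamma$ passes through the point $(x,Y(x,w))$ with the two different
momenta $(w,0)$ and $(\rho w,0)$. These are not opposite, since an orbit of a
reversible geodesic flow never contains both a covector and its negative.
Thus $\gamma$ crosses itself at this point. This completes the proof of
Theorem~\ref{main}.

\begin{cor}
For every $k\geq15$ there is a complete Riemannian metric on $S^4\times\R^k$,
with a convex end, which has closed geodesics but no simple closed geodesic.
\end{cor}

{\bf Proof:} Extend the metric slightly beyond $\partial W$. In normal
coordinates it has the form $du^2+g_u$, where $u$ is the outward distance
from $\partial W$. By strict convexity, $\partial_ug_u$ is positive definite
for small $u$. Continue the family $g_u$ to all $u\geq0$, keeping this
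property. The resulting metric is complete. Along a geodesic, $\ddot u>0$ at
any point where $u\geq0$ and $\dot u=0$. So $u$ has no positive maximum along
a closed geodesic, and every closed geodesic lies in $W$.

\medskip

The boundary is used in just one way: the geodesics which do not come from
$H$ leave $W$ and never return. If $W$ is embedded in a closed manifold,
almost all of them do return, and our argument says nothing about the closed
geodesics which they may then form.

\end{document}
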